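\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}[1]{\mathbb P^{#1}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Symbolic powers of ideals of fat points\\ with arbitrary support}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be the ideal of a fat point subscheme of $\pr N$ in characteristic $0$,
and let $M$ be the ideal generated by the variables. Harbourne and Huneke
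conjectured that $I^{(Nr)}\subset M^{(N-1)r}I^r$. With no assumption on the
position of the points, we show for $N\ge3$ that $I^{(Nr)}\subset M^aI^r$ for an
integer $a>2(N-1)r/N$. In $\pr3$ we prove the conjectured containment in every
degree whose remainder modulo $r$ is at most $r/3$. We also prove a
Cayley--Bacharach theorem for fat points in $\pr3$: if all surfaces of degree
$e$ through a finite set contain a further point, then so do all surfaces of
degree at most $r(e+8/3)$ having multiplicity at least $3r$ along the set. This
bound is sharp for $r\le3$.
\end{abstract}

\section{Introduction}\label{intro}

Let $K$ be an algebraically closed field of characteristic $0$, let
$R=K[\pr N]=K[x_0,\ldots,x_N]$ with $N\ge2$, and let $M=(x_0,\ldots,x_N)$.
Subscripts indicate homogeneous components. Distinct points
$p_1,\ldots,p_s\in\pr N$ and positive integers $m_i$ define a fat point
subscheme $Z=m_1p_1+\cdots+m_sp_s$, with ideal $I=I(Z)=\bigcap_iI(p_i)^{m_i}$.
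Its $n$th symbolic power is $I^{(n)}=\bigcap_iI(p_i)^{nm_i}$.

Fatabbi, Harbourne and Lorenzini \cite{FHL} constructed free resolutions for fat
points supported in a hyperplane. Their resolutions are minimal when raising the
multiplicities by one moves an ideal into its own product with $M$, and they
deduced this from Euler's identity in characteristic $0$. Harbourne and Huneke
\cite{HH} later asked how large a power of $M$ is gained when a symbolic power
is compared with an ordinary power instead. One always has $I^{(Nr)}\subset I^r$
\cite{ELS,HoH}, and their conjecture is that
\begin{equation}\label{HHconj}
I^{(Nr)}\subset M^{(N-1)r}I^r\qquad\hbox{for all }r\ge1 .
\end{equation}
Euler's identity gives the case $r=1$. It does not apply directly for larger
$r$, since differentiating uses up multiplicity which is needed to reach $I^r$.

For general points, \eqref{HHconj} was proved in $\pr2$ in \cite{HH}, in $\pr3$
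by Dumnicki \cite{Dum}, for large $r$ by Bisui and Nguyen \cite{BN}, and in all
cases by Malara \cite{Mal}. For arbitrary finite sets, H\`a and Sivakumar
\cite{HS} (see also \cite{PS}) proved the inequalities of Chudnovsky and
Demailly which motivated the conjecture. Those inequalities concern initial
degrees only, and yield a containment only when the regularity of $I$ is small.
For arbitrary points there is also the containment $I^{(Nr+1)}\subset MI^r$ of
Takagi and Yoshida \cite{TY}, in which the power of $M$ does not grow with $r$.

Our main result makes no assumption on the points or their multiplicities.

\begin{thm}\label{mainthm}
Let $I$ be the ideal of a nonempty fat point subscheme of $\pr N$, and let
$f\in I^{(Nr)}$ be a form of degree $kr+j$, where $0\le j<r$.
\begin{itemize}
\item[(a)] We have $f\in M^{r+j}I^r$.
\item[(b)] If $N\ge3$ and $Nj\le(N-2)r$, then $f\in M^{2r+j}I^r$.
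\end{itemize}
Hence, for all $N\ge3$ and $r\ge1$,
$$I^{(Nr)}\subset M^{\fl{2(N-1)r/N}+1}I^r.$$
\end{thm}

Part (a) gives \eqref{HHconj} in $\pr2$. It combines two known ideas: the use of
subadditivity of multiplier ideals in \cite{ELS}, and the gain of one degree in
codimension two which underlies the bound of Esnault and Viehweg \cite{EV}. The
new point is (b), which gives \eqref{HHconj} in $\pr3$ whenever $j\le r/3$. To
prove it we discard points until the rest impose independent conditions in
degree $k-2$. We then shrink the divisor of $f$ slightly, and restore the lost
multiplicity using the ideal of the remaining points, which is generated in low
degree.

Conjecture \eqref{HHconj} also makes a prediction about base loci. Suppose $N=3$
and every form in $I_e$ vanishes at a point $p$. A form in $M^{2r}I^r$ which
does not vanish at $p$ has degree at least $2r+r(e+1)$. So every form in
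$I^{(3r)}$ of degree less than $r(e+3)$ should vanish at $p$. Theorem
\ref{mainthm} proves this up to degree $r(e+7/3)$, and a separate argument goes
further.

\begin{thm}\label{CBthm}
Let $X\subset\pr3$ be a finite set, let $e\ge0$, and let $p$ be a point at which
every form in $I(X)_e$ vanishes. Then every form in $I(X)^{(3r)}$ of degree at
most $r(e+8/3)$ vanishes at $p$.
\end{thm}

We prove Theorem \ref{mainthm} in Section \ref{constr} and Theorem \ref{CBthm}
in Section \ref{baseloci}. In Section \ref{appls} we use the description of
symbolic powers from \cite{FHL} to treat points in a linear subspace, and we
discuss sharpness.

These results fall short of deciding \eqref{HHconj} for any $N\ge3$, and we do
not claim that the exponent in Theorem \ref{mainthm} is optimal. One would like
to reach the remaining degrees in $\pr3$, and to know whether an exponent of the
form $cNr$, with $c>0$ absolute, works for all $N$. Remark \ref{finalrem}
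indicates where our method stops.

\section{The Construction}\label{constr}

We begin with the facts we need about multiplier ideals; see
\cite[Chapter 9]{Laz}. Let $D$ be an effective $\mathbb Q$-divisor on a smooth
variety $V$, let $\mathfrak a$ be a nonzero ideal sheaf, and let $b\ge0$ be
rational. If $\pi:V'\to V$ is a log resolution with
$\mathfrak a\cO_{V'}=\cO_{V'}(-E)$, then
$$\cJ(D;\mathfrak a^b)=\pi_*\cO_{V'}\bigl(K_{V'/V}-\fl{\pi^*D+bE}\bigr),$$
and we write $\cJ(D)$ when $b=0$.
\begin{itemize}
\item[(J1)] If $G$ is an integral effective divisor, then
$\cJ(G+D)=\cJ(D)(-G)$. If $\fl D=0$, then the zero locus of $\cJ(D)$ has
codimension at least $2$.
\item[(J2)] If $\mult_pD+b\operatorname{ord}_p\mathfrak a\ge m+\dim V-1$, then
$\cJ(D;\mathfrak a^b)\subset\cI_p^m$.
\item[(J3)] (Nadel vanishing.) If $V=\pr N$ and $\mathfrak a(\rho)$ is globally
generated, then $H^i(\cJ(D;\mathfrak a^b)(n))=0$ for $i>0$ and
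$n+N+1>\deg D+b\rho$.
\item[(J4)] (Subadditivity \cite{DEL}.) We have $\cJ(rD)\subset\cJ(D)^r$.
\end{itemize}
Recall also that an ideal sheaf $\cI$ on $\pr N$ is $e$-regular if
$H^i(\cI(e-i))=0$ for all $i>0$. In that case its saturated homogeneous ideal is
generated in degrees at most $e$. A finite set imposing independent conditions
on $R_e$ has an $(e+1)$-regular ideal sheaf. If the zero locus of $\cI$ has
codimension at least $2$, then $H^N(\cI(n))=H^N(\cO(n))$, so
\begin{equation}\label{top}
H^N(\cI(e-N))=0\qquad\hbox{for all }e\ge0 .
\end{equation}

We write $J(D)\subset R$ for the saturated ideal of $\cJ(D)$. The first lemma
is the argument of \cite{ELS}, with attention paid to degrees.

\begin{lem}\label{sublem}
Let $f\ne0$ be a form of degree $kr+j$ with $0\le j<r$, and let
$D=\frac1r\operatorname{div}(f)$. Then $f\in R_j\,(J(D)_k)^r$.
\end{lem}

\begin{proof}
Let $\widetilde D$ be the $\mathbb Q$-divisor $\frac1r\operatorname{div}(f)$ on
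$\mathbb A^{N+1}$. The ideal $\cJ(\widetilde D)\subset R$ is homogeneous. Away
from the origin it is the pullback of $\cJ(D)$, so it lies in $J(D)$. By (J1)
and (J4), $f\in\cJ(r\widetilde D)\subset J(D)^r$. As $\deg D<k+1$, (J3) shows
that $\cJ(D)$ is $k$-regular. Thus $J(D)$ is generated in degrees at most $k$,
and $(J(D)^r)_{kr+j}=R_j(J(D)_k)^r$.
\end{proof}

For the next three statements, $Z=\sum_im_ip_i$ is a fat point subscheme of
$\pr N$, possibly empty, and $D$ is an effective $\mathbb Q$-divisor with
$$\mult_{p_i}D\ge Nm_i\ \hbox{ for all }i,\qquad
d=\deg D=k+\tau,\quad k\in\mathbb Z,\quad 0\le\tau<1 .$$

\begin{lem}\label{onelem}
If $\fl D=0$ and $k\ge1$, then $J(D)_k\subset R_1I(Z)_{k-1}$.
\end{lem}

\begin{proof}
By (J3), $H^i(\cJ(D)(k-1-i))=0$ for $0<i<N$. By (J1) and \eqref{top} the same
holds for $i=N$. So $J(D)_k=R_1J(D)_{k-1}$, and $J(D)\subset I(Z)$ by (J2).
\end{proof}

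To gain a second degree we replace $\cJ(D)$ by a larger ideal of smaller
regularity. The larger ideal need not vanish on all of $Z$, but its elements of
degree $k-2$ will.

\begin{lem}\label{twolem}
If $\fl D=0$, $k\ge2$, $N\ge3$ and $N\tau\le N-2$, then
$J(D)_k\subset R_2I(Z)_{k-2}$.
\end{lem}

\begin{proof}
Put $e=k-2$. Let $X$ be the set of points with $m_i=1$, and let $Y\subset X$ be
a maximal subset imposing independent conditions on $R_e$. Then $I(Y)_e=I(X)_e$,
and $\cI_Y(e+1)$ is globally generated. Let $W$ be obtained from $Z$ by deleting
the points of $X\setminus Y$, so that
\begin{equation}\label{same}
I(W)_e=I(Z)_e .
\end{equation}

Consider $\varphi(c)=cd+N(1-c)(e+1)$. We have
$$\varphi(k/d)=k+N\tau\,\frac{k-1}{d}<k+N-2,$$
because $N\tau\le N-2$, $k-1<d$ and $N>2$. Also $k/d>2/3$. We can therefore
choose a rational $c$ with
$$2/3<c<k/d,\qquad \varphi(c)<k+N-2=e+N .$$
Define
$$\cJ'=\cJ\bigl(cD;\cI_Y^{N(1-c)}\bigr),$$
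and let $J'$ be its saturated ideal.

First, $\cJ(D)\subset\cJ'$. Indeed, take a log resolution $\pi$ which factors
through the blowup of $Y$, and let $E$ be the divisor defined by $\cI_Y$. Since
$D$ has multiplicity at least $N$ at each point of $Y$, we have $\pi^*D\ge NE$.
Hence $\pi^*D\ge c\pi^*D+N(1-c)E$.

Second, $J'\subset I(W)$ by (J2). At a point of $Y$ the relevant multiplicity is
at least $cN+N(1-c)=N$. At a point with $m_i\ge2$ it is at least $2Nm_i/3$, which
is at least $m_i+N-1$ since $N\ge3$.

Third, $\cJ'$ is $e$-regular. Since $e+N>\varphi(c)$, (J3) gives
$H^1(\cJ'(e-1))=0$. The inclusion $\cJ'\subset\cJ(cD)$ is an equality away from
the finite set $Y$, so
$$H^i(\cJ'(e-i))=H^i(\cJ(cD)(e-i))\qquad\hbox{for }i\ge2 .$$
For $2\le i\le N-1$ this group vanishes by (J3), because $e-i+N+1\ge k>cd$. For
$i=N$ it vanishes by (J1) and \eqref{top}.

Together with \eqref{same}, these three facts give
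$$J(D)_k\subset J'_k=R_2J'_e\subset R_2I(W)_e=R_2I(Z)_e .$$
\end{proof}

We now remove the hypothesis $\fl D=0$. Here we use Euler's identity, as in
\cite{FHL}: if $0\le u\le\deg F$, then a form $F$ is a combination of its
partial derivatives of order $u$, with coefficients in $R_u$.

\begin{prop}\label{keyprop}
Suppose that $a=1$, or that $a=2$, $N\ge3$ and $N\tau\le N-2$. If $k\ge a$, then
$J(D)_k\subset R_aI(Z)_{k-a}$.
\end{prop}

\begin{proof}
Let $G$ be a form defining $\fl D$, let $D_0=D-\fl D$, and put $k_0=k-\deg G$.
Then $\deg D_0=k_0+\tau$, and $J(D)_k=G\cdot J(D_0)_{k_0}$ by (J1). Let $\mu_i$
be the multiplicity of $G$ at $p_i$.

Suppose $k_0\ge a$. Let $Z_0=\sum(m_i-\mu_i)p_i$, summed over those $i$ with
$m_i>\mu_i$. Since $\mult_{p_i}D_0\ge Nm_i-\mu_i\ge N(m_i-\mu_i)$, Lemma
\ref{onelem} or \ref{twolem} applies to $D_0$ and $Z_0$. The result follows
because $G\cdot I(Z_0)\subset I(Z)$.

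Suppose $k_0<a$. Then $\mult_{p_i}D_0\le\deg D_0<k_0+1$. As $a\le N-1$, we get
$$\mu_i\ge Nm_i-k_0\ge m_i+(a-k_0).$$
So the partial derivatives of $G$ of order $a-k_0$ lie in $I(Z)$. Since
$\deg G=k-k_0\ge a-k_0$, Euler's identity gives $G\in R_{a-k_0}I(Z)_{k-a}$.
Therefore $J(D)_k\subset GR_{k_0}\subset R_aI(Z)_{k-a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume $f\ne0$ and put $D=\frac1r\operatorname{div}(f)$. Then $\tau=j/r$, and
$k\ge N$ since $Z$ is nonempty. Take $a=1$ in case (a) and $a=2$ in case (b).
Lemma \ref{sublem} and Proposition \ref{keyprop} give
$$f\in R_j(R_aI_{k-a})^r\subset M^{ar+j}I^r .$$
For the last assertion, let $N\ge3$. If $Nj\le(N-2)r$, then (b) gives an
exponent of at least $2r$. Otherwise (a) gives the exponent $r+j$. In both cases
the exponent is an integer greater than $2(N-1)r/N$.
\end{proof}

\section{Base Loci in $\pr3$}\label{baseloci}

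In Lemma \ref{twolem} we passed from $D$ to $cD$ in one step. To prove Theorem
\ref{CBthm} we lower $c$ gradually, and examine the curves which leave the zero
locus of the multiplier ideal one at a time. The perturbation which separates
these curves, and the degree estimate in Lemma \ref{deglem}, follow the methods
used for Fujita's conjecture; see \cite{Kaw}.

We use Kawamata--Viehweg vanishing in the following form
\cite[Section 9.1]{Laz}. Let $L$ be a divisor on a smooth projective variety
$V$ with $L\equiv K_V+\Delta+A$, where $\Delta$ is effective with simple normal
crossing support and $\fl\Delta=0$. If $A$ is ample, then $H^i(V,L)=0$ for
$i>0$. If $A$ is ample relative to a morphism $\pi$, then $R^i\pi_*\cO_V(L)=0$
for $i>0$.

Suppose Theorem \ref{CBthm} fails for a form $f$, and put
$D=\frac1r\operatorname{div}(f)$. Then $X$, $e$, $p$ and $D$ satisfy:
\begin{equation}\label{bad}
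I(X)_e\subset I(p),\quad p\notin\operatorname{Supp}D,\quad \deg D\le e+8/3,
\quad \mult_xD\ge3\ \hbox{ for }x\in X .
\end{equation}
Choose coordinates with $p=(1:0:0:0)$.

\begin{lem}\label{redlem}
If \eqref{bad} has a solution with $e\ge0$, then it has one in which $\fl D=0$,
$\deg D=e+8/3$, and $X$ is nonempty and imposes independent conditions on $R_e$.
\end{lem}

\begin{proof}
Let $G$ define $\fl D$, and let $g=\deg G$. Suppose $g>e$. The degree of
$D-\fl D$ is less than $e+3-g$, so $G$ has multiplicity greater than $g-e$ at
each point of $X$. Hence $\partial^{g-e}G/\partial x_0^{g-e}$ lies in $I(X)_e$.
It does not vanish at $p$, since $G$ does not, and this is a contradiction.

So $g\le e$. Replace $D$ by $D-\fl D$, $e$ by $e-g$, and $X$ by its subset on
which $G\ne0$. This preserves \eqref{bad}, since multiplication by $G$ carries
the new space $I(X)_e$ into the old one. Next replace $X$ by a maximal subset
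imposing independent conditions on $R_e$; it is nonempty because
$R_e\not\subset I(p)$. Finally, add to $D$ a small rational multiple of a
general surface of large degree, so as to make $\deg D=e+8/3$.
\end{proof}

Fix such a solution, and let $d=e+8/3$. Since $X$ is nonempty, $d\ge3$.
Evaluation at $p$ factors through the surjection $R_e\to H^0(\cO_X(e))$. It thus
defines a nonzero linear functional $\mu$ on $H^0(\cO_X(e))$.

Let $\pi:V\to\pr3$ be a log resolution of $D$, obtained by blowing up first $X$
and then smooth centers lying over $\operatorname{Supp}D$. Let $H$ be the
pullback of a plane, and write $K_\pi=K_V+4H$. Fix a rational
$0<\varepsilon<1/d$. Choose an effective exceptional $\mathbb Q$-divisor $B$
such that $\varepsilon H-B$ is ample. For $0<c\le1$ put
$$\Theta_c=c\pi^*D+B,\qquad \cJ_c=\pi_*\cO_V(K_\pi-\fl{\Theta_c}),\qquad
\cA_c=\cO_{\pr3}/(\cJ_c\cap\cI_X).$$
The divisor $\fl{\Theta_c}$ is exceptional, because $\fl D=0$. It is a right
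continuous step function of $c$. After perturbing the coefficients of $B$, we
may assume that each of its jumps consists of a single prime divisor.

Each $\cA_c$ has support of dimension at most $1$, not containing $p$. Also
$\cJ_1\subset\cJ(D)\subset\cI_X$. By Kawamata--Viehweg vanishing, the higher
direct images of $\cO_V(K_\pi-\fl{\Theta_c})$ are zero, and
\begin{equation}\label{van}
H^i(\cJ_c(n))=0\qquad\hbox{for }i>0\hbox{ and }n+4\ge cd+\varepsilon .
\end{equation}
The inequality always holds for $n=e-1$, as $\varepsilon<1/3$. Since $\cA_c$
surjects onto $\cO/\cJ_c$ with kernel of finite length, we have
$H^1(\cA_c(n))=H^2(\cJ_c(n))$.

By restriction to $X$, we regard $\mu$ as a functional on $H^0(\cA_c(e))$. Call
$c$ \emph{good} if
$$\mu(x_is)=0\qquad\hbox{for }i=1,2,3\hbox{ and all }s\in H^0(\cA_c(e-1)).$$

\begin{lem}\label{goodlem}
The value $c=1$ is good. No $c$ with $cd+\varepsilon\le e+2$ is good.
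\end{lem}

\begin{proof}
We have $\cA_1=\cO/\cJ_1$, so by \eqref{van} every section of $\cA_1(e-1)$ comes
from a form $s$. Then $\mu(x_is)=(x_is)(p)=0$.

Now let $cd+\varepsilon\le e+2$, so that $H^1(\cA_c(e-2))=0$. The Koszul complex
$$\cA_c(e-2)^3\to\cA_c(e-1)^3\to\cA_c(e)\to0$$
on $x_1,x_2,x_3$ is exact, since $p$ is not in the support of $\cA_c$. The
kernel of $\cA_c(e-1)^3\to\cA_c(e)$ is a quotient of $\cA_c(e-2)^3$, and all
supports have dimension at most $1$. So this kernel has no $H^1$, and
$H^0(\cA_c(e))=\sum_ix_iH^0(\cA_c(e-1))$. If $c$ were good, $\mu$ would vanish on
$H^0(\cA_c(e))$, whereas $\mu(x_0^e)\ne0$.
\end{proof}

From now on, $c$ is the least good value and $t=(1-c)d$. By Lemma \ref{goodlem},
\begin{equation}\label{tbound}
0\le t<2/3+\varepsilon<1 .
\end{equation}
Take $b<c$ close to $c$. Then $b$ is not good, and
$\fl{\Theta_c}=\fl{\Theta_b}+F$ for an exceptional prime divisor $F$. Put
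$$\cN=\cJ_b/\cJ_c=\pi_*\cO_F(K_\pi-\fl{\Theta_c}+F),\qquad
\cM=\ker(\cA_c\to\cA_b).$$
Let $T$ be the set of points of $X$ at which $\cJ_b$ is the unit ideal and
$\cJ_c$ is not. Near the zero locus of $\cJ_c$ we have $\cA_c=\cO/\cJ_c$.
Therefore
\begin{equation}\label{chain}
\cM\subset\cN\subset\cA_c,\qquad \cN/\cM=\cO_T\subset\cA_b .
\end{equation}

Since $H^1(\cA_c(e-1))=0$, there is an exact sequence
$$H^0(\cA_c(e-1))\to H^0(\cA_b(e-1))\to H^1(\cM(e-1))\to0 .$$
As $c$ is good, the functionals $s\mapsto\mu(x_is)$ on the middle term descend
to functionals $\eta_1,\eta_2,\eta_3$ on $H^1(\cM(e-1))$. As $b$ is not good,
they are not all zero. In particular $C=\pi(F)$ is a curve. Moreover $T$ is
nonempty, because $H^1(\cN(e-1))=0$ by \eqref{van}.

Let $F\xrightarrow{\,\psi\,}\widetilde C\xrightarrow{\,\nu\,}C$ be the Stein
factorization. Then $\widetilde C$ is a smooth curve and $\cN=\nu_*\cL$, where
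$\cL=\psi_*\cO_F(K_\pi-\fl{\Theta_c}+F)$ is locally free. At $x\in T$ the module
$\cN$ is cyclic and nonzero, so $\cL/\cI_x\cL$ has length $1$. It follows that
$\cL$ is a line bundle and that the fiber $\nu^{-1}(x)$ is a single reduced
point. We may thus regard $T$ as a reduced divisor on $\widetilde C$, and then
$\cM=\nu_*\cL(-T)$. By Serre duality, the $\eta_i$ are sections of the line
bundle
$$\cP=\omega_{\widetilde C}\otimes\cL^{-1}(T)\otimes\nu^*\cO(1-e).$$
Write $h=\deg\nu^*\cO(1)$, and let $n$ be the number of points of $T$.

\begin{lem}\label{deglem}
We have $\deg\cP<3tn/d-(t+1/3-\varepsilon)h$.
\end{lem}

\begin{proof}
Let $E_T$ be the divisor on $V$ defined by $\cI_T$. It does not contain $F$, and
$E_T|_F=\psi^*T$. Put
$$\Theta'=\Theta_c+3(1-c)E_T,\qquad L'=K_\pi-\fl{\Theta'}+F,\qquad
\cL'=\psi_*\cO_F(L').$$
Then $\cL'$ is a subsheaf of $\cL$, equal to $\cL$ away from $T$.

We claim that $\cL'\subset\cL(-T)$. Since $-\Theta'$ is $\pi$-ample, we have
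$R^1\pi_*\cO_V(L'-F)=0$. So the ideal $\pi_*\cO_V(L')\subset\cJ_b$ surjects onto
$\nu_*\cL'$. For $x\in T$, consider the prime divisor of $V$ which comes from
the blowup of $x$. It differs from $F$, and it has coefficient $2$ in $K_\pi$
and at least $3c+3(1-c)=3$ in $\Theta'$. Hence $\pi_*\cO_V(L')\subset\cI_T$,
which proves the claim.

The coefficient of $F$ in $\Theta'$ is an integer, so the fractional part
$\{\Theta'\}$ does not contain $F$. By adjunction,
$$L'|_F\equiv K_F+\{\Theta'\}|_F+(\varepsilon H-B)|_F+\psi^*A,$$
where $A$ is a $\mathbb Q$-divisor on $\widetilde C$ of degree
$$\theta=(4-cd-\varepsilon)h-3(1-c)n .$$
Let $Q$ be a line bundle on $\widetilde C$ with $\deg Q+\theta\ge0$.
Kawamata--Viehweg vanishing on $F$ gives $H^1(\cO_F(L')\otimes\psi^*Q)=0$, and
hence $H^1(\cL'\otimes Q)=0$. This vanishing fails for
$Q=\omega_{\widetilde C}\otimes(\cL')^{-1}$. Therefore
$$\deg\omega_{\widetilde C}-\deg\cL(-T)\le
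\deg\omega_{\widetilde C}-\deg\cL'<-\theta .$$
Now subtract $(e-1)h$, and use $1-c=t/d$ and $e+3-cd=t+1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CBthm}]
We derive a contradiction from the situation above. Some $\eta_i$ is nonzero, so
$\deg\cP\ge0$. Since $d\ge3$, Lemma \ref{deglem} gives
\begin{equation}\label{weak}
0\le\deg\cP<t(n-h)-(1/3-\varepsilon)h .
\end{equation}
In particular $n>h$.

Consider the sections $\sigma_{ij}=x_i\eta_j-x_j\eta_i$ of $\cP(1)$, that is,
functionals on $H^1(\cM(e-2))$. On the image of a section $s$ of $\cA_b(e-2)$,
the value of $\sigma_{ij}$ is $\mu(x_jx_is)-\mu(x_ix_js)=0$. By \eqref{chain},
$\sigma_{ij}$ therefore vanishes on the image of $H^0(\cO_T(e-2))$, and so it
factors through $H^1(\cN(e-2))$. In other words, $\sigma_{ij}$ is a section of
$\cP(1)(-T)$. But by \eqref{tbound} and \eqref{weak},
$$\deg\cP(1)(-T)=\deg\cP+h-n<(t-1)(n-h)<0 .$$
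So every $\sigma_{ij}$ is zero. The forms $x_1,x_2,x_3$ have no common zero on
$C$, so the quotients $\eta_i/x_i$ glue to a nonzero section of $\cP(-1)$. Thus
$$\deg\cP\ge h .$$

On the other hand, $X$ imposes independent conditions on $R_e$, so $\cI_X(e+1)$
is globally generated. Some form of degree $e+1$ therefore vanishes on $T$ but
not on $C$, which gives $n\le(e+1)h=(d-5/3)h$. By Lemma \ref{deglem} and
\eqref{tbound},
$$\frac{\deg\cP}{h}<t\Bigl(2-\frac5d\Bigr)-\frac13+\varepsilon
<1-\frac{10}{3d}+3\varepsilon<1 ,$$
since $\varepsilon<1/d$. This is the desired contradiction.
\end{proof}

\section{Applications}\label{appls}

For points in a linear subspace, the distance between our exponent and the
conjectured one depends only on the dimension of the subspace.

\begin{prop}\label{linprop}
Let $X$ be a nonempty finite subset of a linear subspace $\pr n\subset\pr N$,
where $n\ge2$, and let $I'\subset R$ be its ideal. Then for all $r\ge1$,
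$$(I')^{(Nr)}\subset M^{\lceil(N-n+2-2/n)r\rceil}(I')^r .$$
\end{prop}

\begin{proof}
Let $I\subset K[x_0,\ldots,x_n]$ be the ideal of $X$ in $\pr n$, let
$P=(x_{n+1},\ldots,x_N)$, and put $\gamma=2-2/n$. Note that $\gamma\le n-1$.
Repeated use of the description of generators in \cite{FHL} gives
$$(I')^{(Nr)}=\sum_{0\le u\le Nr}P^u\,I^{(Nr-u)}R .$$
A term with $u\ge r$ lies in $P^rM^{(N-1)r}$, which suffices. If $u<r$, put
$q=r-u$. Euler's identity and Theorem \ref{mainthm} give
$$I^{(Nr-u)}\subset M^{Nr-u-nq}I^{(nq)}\subset
M^{Nr-u-nq+\lceil\gamma q\rceil}I^q .$$
The last exponent is an integer which is at least
$(N-n+\gamma)r+(n-1-\gamma)u$. Since $P^uI^q\subset(I')^r$, the result follows.
\end{proof}

\begin{example}\label{lowdim}
Taking $n=2$ shows that \eqref{HHconj} holds for every set of coplanar points,
in a projective space of any dimension. Taking $n=3$ shows that, for points
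spanning a $\pr3$, it holds with $(N-1)r$ replaced by $\lceil(N-5/3)r\rceil$.
\end{example}

\begin{example}\label{star}
Let $X\subset\pr3$ consist of the points at which three out of $e+3$ general
planes meet, and let $F$ be the product of the equations of the planes. Then
$I(X)_e=0$, so every point $p$ satisfies the hypothesis of Theorem \ref{CBthm}.
But $F^r$ is a nonzero form in $I(X)^{(3r)}$ of degree $r(e+3)$. For $r\le3$ we
have $\fl{r(e+8/3)}=r(e+3)-1$, so the bound in Theorem \ref{CBthm} is sharp for
these $r$ and every $e$. Comparing degrees also shows that
$F^r\notin M^{2r+1}I(X)^r$. Hence the exponent in Theorem \ref{mainthm}(b) is
sharp for $N=3$, $j=0$ and every $r$.
\end{example}

\begin{remark}\label{finalrem}
The thresholds $r/3$ and $8/3$ in $\pr3$ have a common source. A set imposing
independent conditions in degree $e$ can have as many as $e+1$ points on a line.
This fixes the cost of restoring multiplicities in Lemma \ref{twolem}, and it
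makes the estimate $n\le(e+1)h$ in the proof of Theorem \ref{CBthm} best
possible. Beyond these thresholds, a curve containing nearly this many points
can no longer be removed from the zero locus of the multiplier ideal by our
argument. To go further one would have to keep such curves, and control the
conditions they impose on the other curves which they meet. We have not been
able to do this when those other curves are nonreduced.
\end{remark}

\end{document}
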